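# Lifetime of supercurrents of spin-1 bosons in an optical lattice at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the lifetime of spin currents in the antiferromagnetic spin-1 Bose-Hubbard model coupled to a Markovian thermal bath, without any mean-field approximation. In the absence of the quadratic Zeeman effect, the spin current averaged up to time $\tau$ is at most $O(\tau^{-1/(d+2)})+O(1/L)$ on a $d$-dimensional lattice of side $L$. This holds for every interaction strength, filling factor, spin-independent potential and initial state of bounded energy density, with constants independent of $L$. At zero temperature the same holds with exponent $1/(2d+4)$. The bath does not destroy all currents. At large filling, slow mass currents survive for a time exponential in the atom number. So do slow spin currents if their kinetic energy per atom is below the quadratic Zeeman energy, whereas their lifetime stays bounded above this threshold. For the isolated system, we show within the Gutzwiller theory that spin currents are dynamically unstable in the whole superfluid phase at zero Zeeman energy, and we obtain the condition for stabilizing the responsible mode.

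## I. INTRODUCTION

A superflow in an optical lattice breaks down above a critical momentum, which is strongly reduced near the Mott insulating (MI) phase [1,2]. Spin-1 bosons can also carry a spin current, in the form of a counterflow of the $m=\pm1$ components. The critical dynamics of such a flow has been observed in a sodium condensate [3]. In the Gross-Pitaevskii (GP) theory, the counterflow is unstable unless it is protected by the quadratic Zeeman effect [4,5].

Yamashika, Yoshii, and Tsuchiya [6] studied this problem near the even-filling MI phase with a time-dependent Ginzburg-Landau (TDGL) equation. They found a finite critical momentum for mass currents and zero critical momentum for spin currents. From this and the weak-coupling limit, they suggested that spin supercurrents are absent in the entire superfluid phase. They left open whether the quadratic Zeeman effect stabilizes them near the MI phase.

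Related studies of spin superflow [7], of Gutzwiller dynamics [8], and of spin spirals in the Heisenberg model [9] start from particular ordered states and use mean-field, semiclassical or numerical methods. Bloch-type theorems [10] are exact, but they concern equilibrium. They apply equally to mass currents, so they cannot tell a metastable current from an unstable one. To our knowledge, no many-body bound on the lifetime of a general spin current is available.

In this paper, we derive such a bound, Eq. (12), for atoms that can release energy to a thermal environment. It shows that the critical spin current vanishes in the full quantum model, at all couplings and for arbitrary states. Two steps lead to it. First, a spin current makes the $f$-sum rule of transverse spin fluctuations negative at long wavelengths. Second, a negative sum rule forces the free energy to decrease at a definite rate. The use of the free energy to constrain long-lived states goes back to Holley [11] and was developed for quantum systems in Ref. [12].

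Section II defines the model and the bath. Section III relates the sum rule to dissipation, and Sec. IV derives the decay bounds. Section V identifies currents that are long lived under the same dynamics. Section VI treats the isolated system, and Sec. VII concludes. Appendices A–C contain the longer calculations. We use units in which $\hbar$, $k_{\rm B}$ and the lattice constant equal one, and denote time by $\tau$.

## II. SPIN-1 BOSE-HUBBARD MODEL AND THERMAL BATH

### A. Hamiltonian

We place $N$ atoms on a periodic cubic lattice of $N_{\rm s}=L^d$ sites, with filling $n=N/N_{\rm s}$. Up to a constant, the Hamiltonian is

$$
\hat H=\sum_{\bm p,\alpha}\varepsilon_{\bm p}\hat n_{\bm p\alpha}
+\sum_i\Big[v_i\hat n_i+q\hat n_{i0}+\frac{U_0}{2}\hat n_i(\hat n_i-1)+\frac{U_2}{2}(\hat{\bm S}_i^2-2\hat n_i)\Big].\tag{1}
$$

Here $\varepsilon_{\bm p}=2t\sum_l(1-\cos p_l)$ with $t>0$, and $\alpha=0,\pm1$ labels the hyperfine state. We take $U_0\ge0$ and $U_2>0$. The potential $v_i\ge0$ is arbitrary and may describe a trap or disorder. The quadratic Zeeman energy $q\ge0$ favors $\alpha=\pm1$, as in Ref. [6].

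The current of $S^z$ per site in direction $l$ is

$$
\hat j_l=\frac{2t}{N_{\rm s}}\sum_{\bm p,\alpha}\alpha\sin p_l\,\hat n_{\bm p\alpha},\qquad \|\hat j_l\|\le 2tn .\tag{2}
$$

### B. Master equation

Each operator $A\in\{\hat S_i^x,\hat S_i^y,\hat S_i^z\}$ is coupled to its own Ohmic bath at temperature $T=1/\beta$. For any operator $O$, let $O_\nu$ be the part that raises the energy by $\nu$, so that $[\hat H,O_\nu]=\nu O_\nu$. We write $O_\nu^\dagger$ for $(O_\nu)^\dagger$. The state obeys

$$
\partial_\tau\rho=\mathcal L\rho=-i[\hat H,\rho]+\sum_A\mathcal D_A\rho,
$$
$$
\mathcal D_A\rho=\sum_{\nu,\nu'}\Gamma(\nu,\nu')\big[A_\nu\rho A_{\nu'}^\dagger-w(\nu-\nu')A_{\nu'}^\dagger A_\nu\rho-w(\nu'-\nu)\rho A_{\nu'}^\dagger A_\nu\big],\tag{3}
$$

where $w(\xi)=1/(1+e^{\beta\xi/2})$. This is the form of the detailed-balance master equations of Refs. [13,14]. As the kernel we choose

$$
\Gamma(\nu,\nu')=\gamma\Big(\frac{\nu+\nu'}2\Big)\tilde g(\nu-\nu'),\qquad \gamma(\omega)=\frac{\eta\omega}{e^{\beta\omega}-1},
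$$
$$
\tilde g(\xi)=\varphi(\xi)e^{-\xi^2\tau_{\rm c}^2/2},\qquad \varphi(\xi)=\frac{\beta\xi/4}{\sinh(\beta\xi/4)} .\tag{4}
$$

The function $\gamma$ is the golden-rule rate, $\eta>0$ is the coupling constant, and $\tau_{\rm c}\in[0,\infty]$ is an arbitrary coarse-graining time. For $\tau_{\rm c}=\infty$, Eq. (3) is the Davies equation [15]. For finite $\tau_{\rm c}$, no secular approximation is made. Appendix A shows that Eq. (3) is a Lindblad equation that fixes $e^{-\beta\hat H}$.

Observables are read with the time resolution of the master equation:

$$
\overline O(\tau)=\sum_\nu\tilde g(\nu)\,{\rm Tr}[\rho(\tau)O_\nu]=\int ds\,g(s)\,{\rm Tr}[\rho(\tau)e^{i\hat Hs}Oe^{-i\hat Hs}].\tag{5}
$$

Here $g$ is a probability density, so operator inequalities carry over to $\overline O$. For $\tau_{\rm c}=0$ we have $g(s)=\pi T\,{\rm sech}^2(2\pi Ts)$, which averages over one thermal time. For $\tau_{\rm c}=\infty$, the integral is the long-time average.

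## III. SUM RULE AND DISSIPATION

### A. Transverse sum rule

We introduce

$$
B_{\bm k}=\frac1{\sqrt{2N_{\rm s}}}\sum_ie^{i\bm k\cdot\bm r_i}\hat S_i^+
=\frac1{\sqrt{N_{\rm s}}}\sum_{\bm p}\big(\hat b^\dagger_{\bm p+\bm k,1}\hat b_{\bm p,0}+\hat b^\dagger_{\bm p+\bm k,0}\hat b_{\bm p,-1}\big)\tag{6}
$$

and $\hat D_{\bm k}=[B_{\bm k}^\dagger,[\hat H,B_{\bm k}]]$. The interactions and the potential commute with every $\hat{\bm S}_i$ and drop out. The remaining one-body commutator is

$$
\begin{aligned}
N_{\rm s}\hat D_{\bm k}=\sum_{\bm p}\big[&(\varepsilon_{\bm p-\bm k}-\varepsilon_{\bm p}+q)\hat n_{\bm p,1}+(\varepsilon_{\bm p+\bm k}-\varepsilon_{\bm p}+q)\hat n_{\bm p,-1}\\
&+(\varepsilon_{\bm p+\bm k}+\varepsilon_{\bm p-\bm k}-2\varepsilon_{\bm p}-2q)\hat n_{\bm p,0}\big].
\end{aligned}\tag{7}
$$

Exchanging $B_{\bm k}$ and $B_{\bm k}^\dagger$ leaves $\hat D_{\bm k}$ unchanged. This follows from the Jacobi identity, because $[B^\dagger_{\bm k},B_{\bm k}]\propto\sum_i\hat S^z_i$ commutes with $\hat H$.

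Using $\varepsilon_{\bm p\pm\bm k}-\varepsilon_{\bm p}\le\varepsilon_{\bm k}\pm2t\sum_l\sin p_l\sin k_l$, we find

$$
\hat D_{\bm k}\le n\max(\varepsilon_{\bm k}+q,\;2\varepsilon_{\bm k}-2q)-\sum_l\hat j_l\sin k_l .\tag{8}
$$

At $q=0$, the first term is quadratic in $\bm k$ and the second is linear. Any spin current therefore makes the sum rule negative for some small $\bm k$. The linear term arises because spin rotations do not commute. The density sum rule has no such term, so the argument does not apply to mass currents.

### B. Decrease of the free energy

Let $F(\rho)={\rm Tr}\,\rho(\hat H+T\ln\rho)$ and $[x]_+=\max(x,0)$. In Appendix A, we prove that every state of full rank satisfies

$$
-\frac1{N_{\rm s}}\frac{dF}{d\tau}\ \ge\ \pi\eta T\,\Phi(\tau),\qquad \Phi=\frac1{N_{\rm s}}\sum_{\bm k}\big[-\overline{D}_{\bm k}\big]_+ .\tag{9}
$$

The free energy cannot fall below its equilibrium value $F_{\rm eq}$. Hence

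$$
\int_0^\infty\Phi\,d\tau\le\frac{\Delta f}{\pi\eta T},\qquad \Delta f=\frac{F(\rho(0))-F_{\rm eq}}{N_{\rm s}} .\tag{10}
$$

Equation (10) holds for every initial state. Indeed, a small admixture of the Gibbs state gives $\rho(\tau)$ full rank at all times, and it can be removed by continuity on each finite time interval.

The bound also remains valid if we add to $\mathcal L$ any Lindblad generator that fixes the Gibbs state, since such a term can only lower $F$ [16].

## IV. DECAY OF SPIN CURRENTS

### A. Finite temperature

We set $q=0$ and $\kappa=4tn$. For one direction, say $l=1$, we define the dimensionless current $y=|\overline j_1|/\kappa\le1/2$. We may take $\overline j_1\geq0$, since otherwise we reverse $k_1$ below. Equation (8) gives

$$
-\overline D_{\bm k}\ge\sum_l\overline j_l\sin k_l-\kappa|\bm k|^2/2 .
$$

We bound $\Phi$ from below by summing this expression over the box

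$$
y/2\le k_1\le y,\qquad |k_l|\le y/(2\sqrt d)\quad(l\ge2).
$$

The terms $\overline j_l\sin k_l$ with $l\ge2$ cancel in the sum. Since $\sin k_1\ge0.9k_1$, the remaining terms give at least $(0.325-0.125)\kappa y^2=\kappa y^2/5$ at each point.

If $y\ge4\pi/L$, the box contains at least $Ly/8\pi$ allowed values of $k_1$ and at least $Ly/(4\pi\sqrt d)$ values of each other component. Therefore

$$
\Phi\ge\frac{\kappa\,y^{d+2}}{\pi C_d}\quad(y\ge4\pi/L),\qquad C_d=40(4\pi\sqrt d)^{d-1}.\tag{11}
$$

Combining Eqs. (10) and (11), we obtain our main result:

$$
\boxed{\ \int_{\{\tau\ge0:\ y(\tau)\ge4\pi/L\}}y(\tau)^{d+2}\,d\tau\ \le\ \frac{C_d\,\Delta f}{\eta T\kappa}\ }\tag{12}
$$

The total time during which $y\ge y_0$ is thus at most $C_d\Delta f/(\eta T\kappa y_0^{d+2})$, for any $y_0\ge4\pi/L$. By Hölder's inequality,

$$
\frac1\tau\int_0^\tau y\,d\tau'\le\frac{4\pi}L+\Big(\frac{C_d\,\Delta f}{\eta T\kappa\,\tau}\Big)^{1/(d+2)} .\tag{13}
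$$

At fixed filling, $\Delta f$ is bounded uniformly in $L$ for states of bounded energy density. No spin current of nonzero density is therefore metastable in a large system. We have assumed neither condensation nor homogeneity, so the result includes the metastable superfluid near the first-order Mott transition. By rotational symmetry, it holds for every spin component.

As an example, we imprint a counterflow on the Gibbs state with $\exp(i\sum_i\bm p\cdot\bm r_i\hat S_i^z)$, where $\bm p$ is an allowed wave vector. The entropy is unchanged. The Gibbs state carries no current, because $\hat H$ is real and $\hat j_l$ is imaginary in the site basis. Hence $\Delta f\le n\varepsilon_{\bm p}\le\kappa|\bm p|^2/4$. For $a|\bm p|\ge4\pi/L$, the total time during which $y\ge a|\bm p|$ is at most

$$
\frac{C_d}{4\eta T\,a^{d+2}\,|\bm p|^{d}} .\tag{14}
$$

This bound is independent of $t$, $U_0$, $U_2$, $n$, $v_i$ and $L$.

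### B. Zero temperature

As $T\to0$, the kernel becomes $\Gamma=\eta|\nu|\theta(-\nu)\delta_{\nu\nu'}$, and Eq. (5) becomes the long-time average. With $\langle O\rangle={\rm Tr}\,\rho O$, the energy per site $e$ obeys

$$
-N_{\rm s}\,\dot e=\eta\sum_A\sum_{\nu<0}\nu^2\langle A_\nu^\dagger A_\nu\rangle .
$$

We also have $\overline D_{\bm k}=\sum_{B=B_{\bm k},B_{\bm k}^\dagger}\sum_\nu\nu\langle B_\nu^\dagger B_\nu\rangle$. The family $\{B_{\bm k},B^\dagger_{\bm k}\}$ is obtained from $\{\hat S_i^x,\hat S_i^y\}$ by a unitary matrix of coefficients. The Cauchy-Schwarz inequality then gives

$$
\Phi\le\frac1{N_{\rm s}}\sum_A\sum_{\nu<0}|\nu|\langle A_\nu^\dagger A_\nu\rangle\le\Big(\frac1{N_{\rm s}}\sum_i\overline{\bm S_i^2}\Big)^{1/2}\Big(\frac{-\dot e}\eta\Big)^{1/2}.
$$

From $\hat{\bm S}_i^2\le\hat n_i(\hat n_i+1)$ we get $\hat H\ge\frac12(U_0+U_2)\sum_i(\hat{\bm S}_i^2-2\hat n_i)$. Since $e$ does not increase, the quantity in the first parentheses is at most $M=2n+2e(0)/(U_0+U_2)$.

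It follows that $\int\Phi^2d\tau\le M\Delta e/\eta$, where $\Delta e$ is the initial energy per site above the ground state. For $q=0$, Eq. (11) yields

$$
\int_{\{y\ge4\pi/L\}}y^{2d+4}\,d\tau\le\frac{\pi^2C_d^2M\Delta e}{\eta\kappa^2}.\tag{15}
$$

The decay thus needs no thermal activation.

### C. Quadratic Zeeman effect

For $q>0$, we take $\bm k$ along $l$ with $\cos k_l=2t/(2t+q)$ and the sign of $\overline j_l$. Then $\varepsilon_{\bm k}<q$, and the right-hand side of Eq. (8) has a negative average if

$$
|\overline j_l|>j_{\rm c}=n\sqrt{q(q+4t)} .\tag{16}
$$

If $|\overline j_l|\ge j_*$ for a fixed $j_*>j_{\rm c}$, it stays negative on a fixed neighborhood of this $\bm k$. Thus $\Phi$ is bounded away from zero for large $L$, and the total time spent above $j_*$ is bounded uniformly in $L$. For $q\ll t$, $j_{\rm c}$ agrees with the current $2tnp_{\rm c}$ at the GP critical momentum $p_{\rm c}=\sqrt{q/t}$ [5,6].

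## V. LONG-LIVED SUPERCURRENTS

Since the bath exchanges spin with the atoms, one might suspect that it removes any current quickly. We now show that it does not.

We set $v_i=0$, $U_0=u_0/n$ and $U_2=u_2/n$. We let $N\to\infty$ with $L$, $t$, $u_0$, $u_2$, $q$, $\eta$, $T>0$ and $\tau_{\rm c}<\infty$ fixed. Initially all atoms occupy one of the orbitals

$$
\psi^{\rm m}_i=\frac{1}{\sqrt2}\big(-e^{i\bm p\cdot\bm r_i},0,e^{i\bm p\cdot\bm r_i}\big)^T,\qquad
\psi^{\rm s}_i=\frac1{\sqrt2}\big(-e^{i\bm p\cdot\bm r_i},0,e^{-i\bm p\cdot\bm r_i}\big)^T,\tag{17}
$$

which carry a mass current and a spin current, respectively. We assume

$$
|p_l|<\frac\pi2,\qquad W\equiv2t\sum_l\frac{\sin^2p_l}{\cos p_l}<\min(u_0,u_2).\tag{18}
$$

Let $\hat R$ count the atoms that have left the flow:

$$
\hat R=N-\sum_\alpha\hat n_{\bm p\alpha}\quad\text{for }\psi^{\rm m},\qquad \hat R=N-\hat n_{\bm p,1}-\hat n_{-\bm p,-1}\quad\text{for }\psi^{\rm s}.
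$$

We define the lifetime $\tau_N$ as the total time during which $\overline R\le2rN$. During this time, the current differs from its initial value by $O(rtn)$.

For every sufficiently small $r>0$, there are constants $c,C>0$ such that, for large $N$,

$$
\begin{aligned}
&\tau_N\ge e^{cN}&&\text{for mass currents, at any } q\ge0,\\
&\tau_N\ge e^{cN}&&\text{for spin currents with }\varepsilon_{\bm p}<q,\\
&\tau_N\le C&&\text{for spin currents with }\varepsilon_{\bm p}>q .
\end{aligned}\tag{19}
$$

The first two lines are proved in Appendices B and C.

For the third, Eq. (7) at $\bm k=\bm p$ gives $N_{\rm s}\hat D_{\bm p}\le(q-\varepsilon_{\bm p})N+C'\hat R$, with $C'$ independent of $N$. For small $r$, we therefore have $-\overline D_{\bm p}\ge n(\varepsilon_{\bm p}-q)/2$ whenever $\overline R\le2rN$. Since $\Delta f=O(n)$, Eq. (10) bounds $\tau_N$ by a constant.

Under condition (18), the GP threshold $\varepsilon_{\bm p}=q$ is thus a sharp threshold for the quantum lifetime.

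## VI. DYNAMICAL INSTABILITY IN THE ISOLATED SYSTEM

We now remove the bath and take an infinite uniform lattice. We use the time-dependent Gutzwiller theory, with any cutoff $n_{\max}\ge3$ on the site occupation. Unlike the TDGL equation, it involves no expansion in the order parameter.

We use the Cartesian operators $\hat b_x=(\hat b_{-1}-\hat b_1)/\sqrt2$, $\hat b_y=(\hat b_1+\hat b_{-1})/(\sqrt2i)$ and $\hat b_z=\hat b_0$. In terms of them, $\hat{\bm S}^2=\hat n(\hat n+1)-\hat\Theta^\dagger\hat\Theta$ with $\hat\Theta=\hat b_x^2+\hat b_y^2+\hat b_z^2$. Let $t_{\bm k}=zt-\varepsilon_{\bm k}$ with $z=2d$, and assume $t_{\bm p}>0$.

The stationary counterflow has site wave functions $e^{i\bm p\cdot\bm r_i\hat S^z}f$. Here $f$ is the ground state, assumed nondegenerate, of

$$
\hat H^{\rm mf}=-\mu\hat n+q\hat n_z+\frac{U_0+U_2}2\hat n(\hat n-1)-\frac{U_2}2\hat\Theta^\dagger\hat\Theta-t_{\bm p}\psi(\hat b_x+\hat b_x^\dagger),\tag{20}
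$$

with energy $E$ and $\psi=\langle f|\hat b_x|f\rangle>0$. Any self-consistent solution is allowed, including a metastable one.

The operator $\hat H^{\rm mf}$ conserves the parities of $n_y$ and $n_z$. In each parity sector, it is an irreducible matrix with nonpositive off-diagonal elements, so the Perron-Frobenius theorem applies (compare Ref. [17]). In particular, $f$ is strictly positive in its sector.

Let $\Omega$ be $\hat H^{\rm mf}-E$ restricted to the sector with the parity of $n_z$ reversed. It is positive definite, and all elements of $\Omega^{-1}$ are positive.

We perturb $f$ by $(\xi_++i\xi_-)\cos(\bm k\cdot\bm r_i)$, with real vectors $\xi_\pm$ in this sector. To first order, this changes only $\langle\hat b_z\rangle$. The amplitude of the change is $x_+^T\xi_++ix_-^T\xi_-$, where $x_\pm=(\hat b_z^\dagger\pm\hat b_z)f$. The linearized equations for this $m=0$ channel are

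$$
\dot\xi_+=M_-\xi_-,\qquad\dot\xi_-=-M_+\xi_+,\qquad M_\pm=\Omega-t_{\bm k}x_\pm x_\pm^T.\tag{21}
$$

The squared frequencies are the eigenvalues of $M_-M_+$. With $\chi_\pm=x_\pm^T\Omega^{-1}x_\pm$, we have

$$
\det M_\pm=(1-t_{\bm k}\chi_\pm)\det\Omega,\qquad \chi_+-\chi_-=4(\hat b_z^\dagger f)^T\Omega^{-1}\hat b_zf>0 .
$$

If $zt\chi_+<1$, both $M_\pm$ are positive definite for all $\bm k$, and all frequencies are real. If $zt\chi_+>1$, some $\bm k$ satisfies $t_{\bm k}\chi_-<1<t_{\bm k}\chi_+$. The real matrix $M_-M_+$ then has a negative determinant, hence a negative eigenvalue, and a mode grows exponentially.

It remains to find $\chi_+$. Let $G_\pm=\hat b_z^\dagger\hat b_x\pm\hat b_x^\dagger\hat b_z$. Direct commutation gives

$$
\Omega G_-f=[\hat H^{\rm mf},G_-]f=t_{\bm p}\psi\,x_++qG_+f,
$$
$$
x_+^TG_-f=\tfrac12\langle f|[\hat b_z+\hat b_z^\dagger,G_-]|f\rangle=\psi .
$$

Multiplying the first relation by $x_+^T\Omega^{-1}$, we obtain

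$$
t_{\bm p}\chi_+=1-q\Lambda,\qquad\Lambda=\psi^{-1}x_+^T\Omega^{-1}G_+f>0 .\tag{22}
$$

The channel is therefore

$$
\text{stable if }\ \varepsilon_{\bm p}<zt\,q\Lambda,\qquad\text{dynamically unstable if }\ \varepsilon_{\bm p}>zt\,q\Lambda .\tag{23}
$$

At $q=0$, every counterflow with $\bm p\ne\bm0$ is unstable, for all fillings and all $U_2>0$. This includes the ratio $U_2/U_0=0.04$ of sodium.

For $q>0$, $\Lambda$ is continuous and positive along any continuous branch of solutions that starts at $\bm p=\bm0$. The spin-nematic mode is then stable over a nonzero range of $\bm p$, also near the MI phase. Within the Gutzwiller theory, this confirms both expectations of Ref. [6] for this mode. The $m=\pm1$ modes, which we do not analyze here, may limit the momentum further.

## VII. CONCLUSION

We have shown that the critical spin current of the spin-1 Bose-Hubbard model vanishes at $q=0$ as a many-body property. In contact with the bath (3), spin currents obey the algebraic bounds (12) and (15), uniformly in the system size and at any interaction strength. At large filling, the same dynamics preserves slow mass currents and Zeeman-protected spin currents for exponentially long times. Equation (12) uses only the spin-rotation invariance of the on-site terms, so it also holds for any other on-site interaction with this symmetry.

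The many-body bounds concern the specified Markovian bath and the coarse-grained current (5), and we do not claim that their exponents are optimal. For the isolated system, our result is limited to the Gutzwiller theory. A many-body decay bound for an isolated gas, or for a bath that conserves spin, remains open.

## APPENDIX A: DERIVATION OF THE DISSIPATION INEQUALITY

**Properties of the generator.** We write

$$
\Gamma=\eta Te^{-\beta(\nu+\nu')/4}c(\nu,\nu'),\qquad c(\nu,\nu')=\varphi(\nu+\nu')\tilde g(\nu-\nu').
$$

With $a=\beta\nu/2$ and $a'=\beta\nu'/2$,

$$
\varphi(\nu+\nu')\varphi(\nu-\nu')=\frac{a^2-a'^2}{2(\cosh a-\cosh a')}=\int_0^\infty\frac{s\sinh s\,ds}{(\cosh s+\cosh a)(\cosh s+\cosh a')}.\tag{A1}
$$

The last equality follows by integrating $\int_0^\infty s\sinh s\,(\cosh s+\cosh a)^{-2}ds=a/\sinh a$ with respect to $\cosh a$.

The kernel (A1) is positive semidefinite. By the Schur product theorem, so are $c$ and $\Gamma$. In $w(\xi)=\frac12-\frac12\tanh(\beta\xi/4)$, the second term only adds a Hermitian correction to the Hamiltonian. Equation (3) is therefore of Lindblad form.

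Stationarity of $e^{-\beta\hat H}$ follows from $A_\nu e^{-\beta\hat H}=e^{\beta\nu}e^{-\beta\hat H}A_\nu$, together with

$$
\Gamma(\nu,\nu')e^{\beta(\nu+\nu')/2}=\Gamma(-\nu',-\nu),\qquad w(\xi)e^{\beta\xi/2}+w(-\xi)e^{-\beta\xi/2}=1 .
$$

**Entropy production.** We have $-\beta\,dF/d\tau=\sum_A\sigma_A$, where $\sigma_A=-{\rm Tr}[(\mathcal D_A\rho)(\ln\rho+\beta\hat H)]$. We first write $\sigma_A$ as a quadratic form, in the spirit of Ref. [12], and then compare it with a form quadratic in $\sqrt\rho$. Comparisons of this type are known [18]. We derive the version needed here.

Let $\rho=\sum_np_n|n\rangle\langle n|$. For each pair of eigenvectors $(m,n)$, we set

$$
x=\ln\frac{p_n}{p_m},\qquad X=\frac{x-\beta\nu}4,\qquad Y=\frac{x-\beta\nu'}4,\qquad A_\nu^{mn}=\langle m|A_\nu|n\rangle .
$$

Using $w(\xi)+w(-\xi)=1$ and $[\hat H,A_\nu]=\nu A_\nu$, we find

$$
\begin{aligned}
\sigma_A&=\sum_{m,n,\nu,\nu'}\Gamma\,p_n\big[x-\beta w(\nu-\nu')\nu'-\beta w(\nu'-\nu)\nu\big]A_\nu^{mn}A_{\nu'}^{mn*}\\
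&=2\eta T\sum_{m,n,\nu,\nu'}\sqrt{p_mp_n}\;c\;\frac{Ye^{2X}+Xe^{2Y}}{\cosh(X-Y)}A_\nu^{mn}A_{\nu'}^{mn*}.
\end{aligned}\tag{A2}
$$

The relabeling $m\leftrightarrow n$, $(\nu,\nu')\to(-\nu',-\nu)$ sends $(X,Y)$ to $(-Y,-X)$. It leaves the other factors unchanged, because $A$ is Hermitian. Averaging the two expressions gives

$$
\sigma_A=4\eta T\sum_{m,n,\nu,\nu'}\sqrt{p_mp_n}\;c\;K(X,Y)\sinh X\sinh Y\,A_\nu^{mn}A_{\nu'}^{mn*},\tag{A3}
$$

where $K(X,Y)=X\coth X+Y\coth Y-(X-Y)\tanh(X-Y)$.

Let $C_s=\cosh(\pi s/2)$. We use the standard integrals over the real line

$$
\frac\pi4\int\frac{C_s-\cos Xs}{C_s^2-1}ds=X\coth X,\qquad
\frac\pi4\int\frac{C_s(1-\cos Xs)}{C_s^2-1}ds=X\tanh X,\qquad
\frac\pi4\int\frac{ds}{C_s}=\frac\pi2 .
$$

They combine into

$$
K(X,Y)-\frac\pi2=\frac\pi4\int\frac{(C_se^{iXs}-1)(C_se^{-iYs}-1)}{C_s(C_s^2-1)}\,ds .\tag{A4}
$$

This kernel is positive semidefinite, and so is its product with $c$. Hence

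$$
\sigma_A\ge2\pi\eta T\,Q(A),\qquad Q(B)\equiv\sum_{m,n,\nu,\nu'}\sqrt{p_mp_n}\;c\,\sinh X\sinh Y\,B_\nu^{mn}B_{\nu'}^{mn*}.\tag{A5}
$$

The form $Q$ is Hermitian and nonnegative on all operators $B$.

**Relation to the sum rule.** Define $Q'$ like $Q$, but with $X'=(x+\beta\nu)/4$ and $Y'=(x+\beta\nu')/4$ in place of $X$ and $Y$. It is also nonnegative, so $Q\ge Q-Q'$. This step is analogous to the comparison of two Witten Laplacians, whose difference is a Hessian [19].

The difference is evaluated with

$$
\sinh X\sinh Y-\sinh X'\sinh Y'=-\sinh\frac x2\,\sinh\frac{\beta(\nu+\nu')}4,
$$
$$
\sqrt{p_mp_n}\sinh\frac x2=\frac{p_n-p_m}2,\qquad c\,\sinh\frac{\beta(\nu+\nu')}4=\frac{\beta(\nu+\nu')}4\tilde g(\nu-\nu').
$$

We obtain

$$
Q(B)\ge-\frac\beta4\sum_{\nu,\nu'}\frac{\nu+\nu'}2\tilde g(\nu-\nu')\langle[B_{\nu'}^\dagger,B_\nu]\rangle=-\frac\beta4\,{\rm Re}\,\overline{[B^\dagger,[\hat H,B]]}.\tag{A6}
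$$

Thus $Q(B_{\bm k})$ and $Q(B_{\bm k}^\dagger)$ are both at least $(\beta/4)[-\overline D_{\bm k}]_+$. The unitary relation between $\{\hat S_i^x,\hat S_i^y\}$ and $\{B_{\bm k},B_{\bm k}^\dagger\}$ then gives

$$
\sum_A\sigma_A\ge2\pi\eta T\sum_{\bm k}\big[Q(B_{\bm k})+Q(B_{\bm k}^\dagger)\big]\ge\pi\eta\sum_{\bm k}[-\overline D_{\bm k}]_+ ,
$$

which is Eq. (9).

## APPENDIX B: ENERGY BARRIER AT LARGE FILLING

For an orbital with $\sum_i|\psi_i|^2=N_{\rm s}$, let $h(\psi)$ be the GP energy per atom and $R(\psi)$ the fraction of atoms outside the flow. Both orbitals (17) have $h=h_0\equiv\varepsilon_{\bm p}+u_0/2$. In general,

$$
h-h_0=\frac1{N_{\rm s}}\sum_i\Big[\psi_i^\dagger\big((\hat\varepsilon-\varepsilon_{\bm p})\psi\big)_i+q|\psi_{i0}|^2+\frac{u_0}2(|\psi_i|^2-1)^2+\frac{u_2}2(\psi_i^\dagger\bm F\psi_i)^2\Big],\tag{B1}
$$

where $\hat\varepsilon$ is the kinetic operator and $\bm F$ are the spin-1 matrices.

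We multiply the components $\alpha=\pm1$ of Eq. (17) by $1+a_\pm+i\theta_\pm$. We set $\psi_{i0}=a_0+i\theta_0$, multiplied by $e^{i\bm p\cdot\bm r_i}$ in the case of a mass current. To second order, the interaction density is

$$
\tfrac{u_0}2(a_++a_-)^2+\tfrac{u_2}2(a_+-a_-)^2+2u_2\theta_0^2\ \ge\ u\,(a_+^2+a_-^2+2\theta_0^2),
$$

with $u=\min(u_0,u_2)$.

For a component with carrier momentum $\pm\bm p$, the kinetic energy of the Fourier mode $\bm k$ is at least $e_{\bm k}(|a|^2+|\theta|^2)-2|o_{\bm k}||a||\theta|$, with weight $1/2$ for $\alpha=\pm1$. Here

$$
e_{\bm k}=2t\sum_l\cos p_l(1-\cos k_l),\qquad o_{\bm k}=2t\sum_l\sin p_l\sin k_l .
$$

The Cauchy-Schwarz inequality gives $o_{\bm k}^2\le2We_{\bm k}$. By Eq. (18), $e_{\bm k}(e_{\bm k}+2u)>o_{\bm k}^2$ for $\bm k\ne\bm0$, so all these modes have positive energy. For the spin current, the $\alpha=0$ modes instead have energy at least $\varepsilon_{\bm k}-\varepsilon_{\bm p}+q$, which is positive when $\varepsilon_{\bm p}<q$.

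The only zero modes are uniform $\theta_\pm$ and, for a mass current at $q=0$, uniform $a_0$. They are tangent to the symmetry orbit of the flow. Hence $h>h_0$ near the orbit, except on the orbit itself.

On the set $R=0$, Eq. (B1) shows directly that $h\ge h_0$, again with equality only on the orbit. By compactness, for every sufficiently small $r>0$ there is a $\delta>0$ such that $h\ge h_0+6\delta$ on $R=r$. For $\lambda$ large enough, it follows that $h+\lambda(R-r)^2\ge h_0+5\delta$ for all orbitals.

We now use the quantum de Finetti theorem [20]. For a fixed number of modes, the two-body density matrix of any $N$-boson state is within $O(1/N)$, in trace norm, of a mixture of states $|\psi\rangle\langle\psi|^{\otimes2}$. Therefore

$$
\hat H/N+\lambda(\hat R/N-r)^2\ge h_0+5\delta-O(1/N).
$$

With $b=\sqrt{\delta/2\lambda}$ and $N$ large, we conclude that

$$
\langle\hat H\rangle\ge N(h_0+4\delta)\quad\text{for states supported on }|\hat R-rN|\le bN .\tag{B2}
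$$

## APPENDIX C: EXPONENTIAL LIFETIME

The argument is of the bottleneck type [21]. We write $\simeq$ for equality up to errors exponentially small in $N$. The dimension of the Hilbert space is polynomial in $N$, so sums of such errors remain exponentially small. Let $P$ project on $\hat R\le rN$, and let $\mathcal E_s=N(h_0+s\delta)$.

**Tunneling.** Let $\Pi_j$ project on $|\hat R-rN|\le2j$, and let $\phi$ be a normalized eigenstate with energy $E\le\mathcal E_3$. The Hamiltonian changes $\hat R$ by at most two, and $\|\hat H\|\le C_1N$. For $2j\le bN$, Eq. (B2) gives

$$
\delta N\|\Pi_j\phi\|^2\le\langle\phi|\Pi_j(\hat H-E)\Pi_j|\phi\rangle=-\langle\phi|\Pi_j\hat H(\Pi_{j+1}-\Pi_j)|\phi\rangle .
$$

It follows that $\|\Pi_{j+1}\phi\|^2\ge(1+\delta^2/C_1^2)\|\Pi_j\phi\|^2$. Iteration gives $\Pi_1\phi\simeq0$. The commutators of $P$ with $\hat H$ and with $A$ vanish outside the range of $\Pi_1$, so

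$$
[\hat H,P]\phi\simeq0,\qquad[A,P]\phi\simeq0 .\tag{C1}
$$

In the energy basis, $(E_c-E_d)P_{cd}\simeq0$ whenever one of the two energies is at most $\mathcal E_3$.

**Approximate conservation of $P$.** Take eigenstates with $E_a,E_b\le\mathcal E_2$. We define $G=\Gamma(\hat H-E_b,\hat H-E_a)$ and $w=w(E_a-E_b)$.

For $\tau_{\rm c}<\infty$, the coefficients in Eq. (3) and their derivatives are polynomially bounded. Moreover, $|\Gamma(\nu,\nu')|\le\sqrt{\gamma(\nu)\gamma(\nu')}\simeq0$ if either argument exceeds $\delta N$. In each term of $\langle a|\mathcal D_A^\dagger P|b\rangle$, we may therefore equate the energies on the two sides of $P$. This gives

$$
\langle a|\mathcal D_A^\dagger P|b\rangle\simeq\langle a|AGPA-wPAGA-(1-w)AGAP|b\rangle\simeq w\langle a|A[G,P]A|b\rangle ,
$$

where the second step uses Eq. (C1).

The element $[G,P]_{cd}$ is exponentially small by Eq. (C1) if either energy is at most $\mathcal E_3$. Otherwise both values of $G$ are exponentially small. The Hamiltonian part is also covered by Eq. (C1), so

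$$
\langle a|\mathcal L^\dagger P|b\rangle\simeq0\qquad(E_a,E_b\le\mathcal E_2).\tag{C2}
$$

**Time evolution.** The initial product state has mean energy $Nh_0+O(1)$ and energy variance $O(N)$. Projecting it on $\hat H\le\mathcal E_1$ and normalizing changes it by $O(N^{-1/2})$ in trace norm. This error does not grow in time.

The projected state satisfies $\rho\le e^{\beta(\mathcal E_1-\hat H)}$. The evolution preserves this inequality, because it is positive and fixes $e^{-\beta\hat H}$. The weight above $\mathcal E_2$ is thus exponentially small at all times.

Equation (C2) now gives $\partial_\tau{\rm Tr}\,\rho P\simeq0$, uniformly in $\tau$. Equation (C1) gives $\overline P\simeq{\rm Tr}\,\rho P$, since $g$ has a finite first moment. Consequently $\overline P=1-o(1)$ for $\tau\le e^{cN}$, with some $c>0$. On this interval $\overline R\le rN+o(N)\le2rN$, which proves the first two lines of Eq. (19).
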